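\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{{\rm GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the cubic Asai $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a cubic extension of number fields, and let $\pi$ be a cuspidal
representation of $\GL_2(\A_K)$ which is not dihedral, tetrahedral or
octahedral. We prove that the absolute values of the Hecke eigenvalues of
$\pi$ at the primes of $F$ determine the field $K$, and determine $\pi$ up to
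twist and Galois conjugation, even when a set of primes of small density is
discarded. We show that the Euler factors of the Asai $L$-function do the same
for every cubic \'etale algebra; in particular, a triple product $L$-function
determines its three factors. For forms of weight two, over any number field,
this holds for any number of factors. Finally, we construct tetrahedral and
octahedral representations over non-isomorphic cubic fields with the same Asai
$L$-function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a number field, and $K$ a finite product of finite extensions of
$F$. Let $\pi$ be a unitary cuspidal representation of $\GL_2(\A_K)$, with
Satake parameters $c_w(\pi)\in\GL_2(\C)$. Suppose that $v$ is a prime of $F$
above which $K$ and $\pi$ are unramified. A prime $w\mid v$ of residue degree
$f$ gives the operator
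$$x_1\otimes\cdots\otimes x_f\longmapsto
c_w(\pi)x_f\otimes x_1\otimes\cdots\otimes x_{f-1}$$
on $(\C^2)^{\otimes f}$. We write $\As_v(\pi)$ for the tensor product of these
operators over all $w\mid v$. The {\it Asai $L$-function} of $\pi$ is the Euler
product with factors $\det(1-\As_v(\pi)q_v^{-s})^{-1}$. Its coefficient at $v$ is
$$a_\pi(v)=\tr\As_v(\pi)=\prod_{w\mid v}\tr c_w(\pi),$$
the normalized Hecke eigenvalue of $\pi$ at the ideal of $K$ generated by $v$.
When $F={\mathbb Q}$ and $\pi$ comes from a Hilbert modular form or a Maass form
over $K$, these are the Fourier coefficients indexed by the rational primes.

Twisting $\pi$ by a unitary character, or conjugating it by an automorphism of
$K$ over $F$, does not change $|a_\pi(v)|$. One may ask whether anything else is
lost in passing from $\pi$ to these numbers, or to the Asai $L$-function. For
$K=F$ nothing else is lost, by the theorem of Ramakrishnan \cite{Ra1} which
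underlies multiplicity one for ${\rm SL}_2$. For quadratic $K$ the Asai
$L$-function is that of an automorphic representation of $\GL_4$, and the fibres
of this transfer are known from \cite{Ra1} in the split case and from the work
of Krishnamurthy \cite{Kr} in the case of a field. The related question for the
symmetric cube is treated in \cite{Ra3}. For Galois extensions of any degree,
Rajan \cite{Raj} has shown that an $\ell$-adic representation with large image
can be recovered, up to twist and conjugation, from its Asai representation.
His method does not reach Maass forms, or other forms to which no Galois
representation is attached.

We settle the question here in degree three. The $L$-function is then the
twisted triple product of Garrett \cite{Ga} and of Piatetski-Shapiro and Rallis
\cite{PSR}. Assume that $\pi$ is not dihedral, tetrahedral or octahedral. If $K$
is a cubic field, Galois over $F$ or not, we find that the numbers $|a_\pi(v)|$
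determine $K$, and determine $\pi$ up to twist and conjugation. In fact any other
pair $(K',\pi')$ gives different numbers on a set of primes whose lower density
exceeds an absolute constant. If $K$ is an arbitrary cubic algebra, the Euler
factors determine $(K,\pi)$ in the same sense. We use neither the Ramanujan
conjecture nor an automorphic transfer to $\GL_8$.

The proof rests on mean values of polynomials in Hecke eigenvalues, a method
used for the refinements of strong multiplicity one in \cite{Ra0,Wa}. Over a
Galois closure, the main difficulty is to rule out a relation
$$\alpha_1\alpha_2\alpha_3=\alpha_4\alpha_5\alpha_6,$$
where the $\alpha_i$ are the squared absolute values of the Hecke eigenvalues of
six forms, no two of which are twists of each other. The functorial product of
Kim and Shahidi \cite{KS1} gives the mean of every cubic monomial in the
$\alpha_i$. In particular all twenty products $\alpha_i\alpha_j\alpha_l$ have
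mean $1$. By the inequality of the arithmetic and geometric means, the one
relation above then forces the twenty products to be equal on average. This turns out
to be incompatible with the means of $\alpha_i^3$ and $\alpha_i^2\alpha_j$.

Our principal result is Theorem \ref{main}, and the statements about Euler
factors are Theorems \ref{euler} and \ref{many}. Sections 2, 3 and 4 prepare for
these. In Section 8 we show by examples that the assumption on $\pi$ is needed.

Some questions remain. We have made no attempt to find the best density. For
split algebras we need the Euler factors, and not only their traces. In degree
greater than three we have a result only for split algebras and for forms
satisfying a rationality condition, such as the forms of weight two.

\section{Some lemmas about twists on $\GL_2$}

All cuspidal representations and Hecke characters will be unitary. By an
isobaric representation we mean an isobaric sum of unitary cuspidal
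representations. We write $\tau\sim\sigma$ if $\sigma$ is the twist of $\tau$ by
a Hecke character, and $\Pi_L$ for the base change of $\Pi$ to $L$. We begin by
listing the known theorems on which we rely. Here $\tau$ and $\sigma$ are cuspidal
representations of $\GL_2(\A_F)$.

\begin{enumerate}
\item[(A)] The lifts $\Ad\tau={\rm Sym}^2\tau\otimes\omega_\tau^{-1}$ and
$A^4\tau={\rm Sym}^4\tau\otimes\omega_\tau^{-2}$ exist as isobaric
representations of $\GL_3$ and $\GL_5$ \cite{GJ,Ki}. For $\Pi$ cuspidal on
$\GL_3$, the product $\tau\boxtimes\Pi$ exists as an isobaric representation of
$\GL_6$ \cite{KS1}.

\item[(B)] The representation $A^4\tau$ is cuspidal if and only if $\tau$ is not
attached to a dihedral, tetrahedral or octahedral representation of the Weil
group \cite{KS2}. We then call $\tau$ {\it non-solvable}. Such a $\tau$ has no
nontrivial self-twist, and $\Ad\tau$ is cuspidal. A solvable $\tau$ becomes a sum
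of two characters over a Galois extension whose group embeds in $S_4$.

\item[(C)] One has $\Ad\tau\cong\Ad\sigma$ if and only if $\tau\sim\sigma$
\cite[Theorem 4.1.2]{Ra1}. Every self-dual cuspidal representation of $\GL_3$ with
trivial central character is of the form $\Ad\tau$ \cite{Ra2}.

\item[(D)] Let $L/F$ be cyclic of prime degree $\ell$. The base change of a
cuspidal representation of $\GL_n$ is either cuspidal or a sum of $\ell$ distinct
conjugate cuspidal representations. A Galois invariant cuspidal representation
over $L$ descends to $F$, uniquely up to a character of $\Gal(L/F)$
\cite[Chapter 3]{AC}. For $\GL_2$, base change also exists for non-normal cubic
extensions \cite{JPSS}.

\item[(E)] For isobaric $\Pi,\Pi'$, let $\langle\Pi,\Pi'\rangle$ be the number of
pairs of isomorphic cuspidal summands, one from each. Then for $s>1$ the series
below converges absolutely, and as $s\to1^+$,
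\begin{equation}\label{rs}
\sum_{v}\sum_{k\geq1}\frac{\tr c_v(\Pi)^k\;\overline{\tr c_v(\Pi')^k}}{k\,q_v^{ks}}
=\langle\Pi,\Pi'\rangle\log\frac1{s-1}+O(1),
\end{equation}
where $v$ runs over almost all primes \cite{JS,Sh}.
\end{enumerate}

The next two lemmas are of a familiar kind, cf.\ \cite{LR}; we include the
short proofs.

\begin{lemma}\label{up}
Let $N/F$ be a Galois extension with solvable group, and let $\tau$ be
non-solvable. Then $\tau_N$ is cuspidal and non-solvable. If $\sigma$ is cuspidal
and $\sigma_N\sim\tau_N$, then $\sigma\sim\tau$.
\end{lemma}

\begin{proof}
We may assume that $N/F$ is cyclic of prime degree. As $\tau$ has no self-twist,
$\tau_N$ is cuspidal. Suppose that $A^4\tau_N$ is not cuspidal. By (D), the degree
is $5$, the representation $A^4\tau_N$ is a sum of five distinct conjugate characters, and
$\Ad\tau_N$ is cuspidal. On Satake parameters we have
\begin{equation}\label{cg}
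\Ad\otimes\Ad=1\oplus\Ad\oplus A^4.
\end{equation}
By (E), the group of self-twists of $\Ad\tau_N$ therefore consists of these five
characters and the trivial one. But this group is killed by $3$, as one sees from
central characters, so it cannot have order $6$.

If $\sigma_N\cong\tau_N\otimes\chi$, then $\chi$ is Galois invariant because
$\tau_N$ has no self-twist. Thus $\chi$ descends to $F$, and $\sigma\sim\tau$ by (D).
\end{proof}

\begin{lemma}\label{down}
Let $N/F$ be a Galois extension with solvable group. Let $\rho$ be a non-solvable
cuspidal representation of $\GL_2(\A_N)$ with $\rho^g\sim\rho$ for all
$g\in\Gal(N/F)$. Then $\rho\sim\tau_N$ for a non-solvable cuspidal representation
$\tau$ of $\GL_2(\A_F)$.
\end{lemma}

\begin{proof}
Choose $L\subset N$ cyclic of prime degree $\ell$ over $F$. By induction,
$\rho\sim\sigma_N$ for a non-solvable $\sigma$ over $L$. By Lemma \ref{up}, the
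twist class of $\sigma$ is invariant under $\Gal(L/F)$. Hence $\Ad\sigma=\Pi_L$
for a cuspidal $\Pi$ on $\GL_3(\A_F)$. We have $\Pi^\vee\cong\Pi\otimes\xi$,
and both $\xi$ and $\omega_\Pi$ are characters of $\Gal(L/F)$.

If $\ell$ is odd, we twist $\Pi$ by a character of $\Gal(L/F)$ to make $\xi=1$.
Then $\omega_\Pi^2=1$, so $\omega_\Pi=1$. If $\ell=2$, we twist to make
$\omega_\Pi=1$. Then $\xi^3=1$, so $\xi=1$. In both cases (C) gives $\Pi=\Ad\tau$
and $\tau_L\sim\sigma$. Since $A^4\tau_L$ is cuspidal, so is $A^4\tau$.
\end{proof}

\section{Mean values of Hecke eigenvalues}

In this section $N$ is any number field. For a function $f$ defined on almost all
primes of $N$, put
$$M_s(f)=\Big(\log\frac1{s-1}\Big)^{-1}\sum_v\frac{f(v)}{q_v^{s}},\qquad
M(f)=\lim_{s\to1^+}M_s(f),$$
the latter when the limit exists. The density of a set $D$ is $M(1_D)$, and its
lower density is $\liminf M_s(1_D)$.

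For an isobaric representation $\tau$ of $\GL_2(\A_N)$, put
$$\alpha_\tau(v,k)=|\tr c_v(\tau)^k|^2,\qquad \alpha_\tau(v)=\alpha_\tau(v,1).$$
These depend only on the twist class of $\tau$. By unitarity,
$\overline{c_v(\tau)}$ is conjugate to $c_v(\tau)^{-1}$. So if $x$ is the ratio of
the eigenvalues of $c_v(\tau)$, then $\alpha=\alpha_\tau(v,k)$ equals
$x^k+2+x^{-k}$, and
\begin{equation}\label{traces}
\tr c_v(\Ad\tau)^k=\alpha-1,\qquad \tr c_v(A^4\tau)^k=\alpha^2-3\alpha+1 .
\end{equation}
Thus $\alpha$ and $\alpha^2$ are the traces attached to
\begin{equation}\label{sums}
1\boxplus\Ad\tau\qquad\text{and}\qquad 2\cdot1\boxplus3\Ad\tau\boxplus A^4\tau .
\end{equation}
If $\tau$ is non-solvable, \eqref{rs} therefore gives
\begin{equation}\label{fourth}
\sum_{v,k}\frac{\alpha_\tau(v,k)^4}{k\,q_v^{ks}}=14\log\frac1{s-1}+O(1).
\end{equation}
If $\tau$ is a sum of two characters, then $\alpha_\tau\leq4$. These bounds will be our
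substitute for the Ramanujan conjecture.

\begin{lemma}\label{holder}
Let each of $\tau_1,\dots,\tau_n$ be non-solvable or a sum of two characters.
Suppose that $|f|\leq B(1+\sum_i\alpha_{\tau_i}^3)$, and that $f$ vanishes outside a set $D$.
If $D$ has density zero, then $M(f)=0$. If $\liminf|M_s(f)|\geq c>0$, then the
lower density of $D$ is at least a positive number depending only on $B,n,c$.
\end{lemma}

\begin{proof}
By H\"older's inequality,
$|M_s(f)|\leq M_s(|f|^{4/3})^{3/4}M_s(1_D)^{1/4}$. By \eqref{fourth}, the upper limit of
the first factor is bounded in terms of $B$ and $n$.
\end{proof}

Since $\sum_v\sum_{k\geq2}q_v^{-k}$ converges, the same argument applies to the
terms with $k\geq2$ in \eqref{rs}. Namely, suppose that the numerator in \eqref{rs} is
$O(1+\sum_i\alpha_{\tau_i}(v,k)^3)$. Then those terms contribute
$O((\log\frac1{s-1})^{3/4})$, and hence
\begin{equation}\label{mean}
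M\big(\tr c_v(\Pi)\,\overline{\tr c_v(\Pi')}\big)=\langle\Pi,\Pi'\rangle .
\end{equation}
This condition holds wherever we use \eqref{mean}.

The following lemma gives access to three forms at a time. Its first assertion is
a case of the cuspidality criterion of \cite{RW}, and we prove it as in
\cite[Lemma 2.1]{Ra3}.

\begin{lemma}\label{distinct}
Let $\tau_1,\tau_2,\tau_3$ be non-solvable, no two being twists of each other. Then
$\tau_1\boxtimes\Ad\tau_2$ and $\tau_1\boxtimes\Ad\tau_3$ are cuspidal, and they are
not isomorphic.
\end{lemma}

\begin{proof}
For $i=2,3$, equations \eqref{rs} and \eqref{cg} show that the pairing of
$\tau_1\boxtimes\Ad\tau_i$ with itself is
$$\langle1\boxplus\Ad\tau_1,\;1\boxplus\Ad\tau_i\boxplus A^4\tau_i\rangle,$$
which is $1$ by (B) and (C). This proves cuspidality.

Suppose that the two products are isomorphic. Fix an unramified $v$, and write
$c=c_v(\tau_1)$ and $A_i(k)=\tr c_v(\Ad\tau_i)^k$. Then $A_2(k)=A_3(k)$ whenever
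$\tr c^k\neq0$. Now $\tr c^k$ and $\tr c^{2k}=(\tr c^k)^2-2\det c^k$ cannot both
vanish, and $A_i(2k)=A_i(k)^2-2A_i(k)$. Therefore $A_2(2k)=A_3(2k)$ for every $k$.
By \eqref{traces},
$$A_i(2k)=1-\tr c_v(\Ad\tau_i)^k+\tr c_v(A^4\tau_i)^k .$$
Pairing this with $\Ad\tau_2$ by means of \eqref{rs}, we get $-1$ for $i=2$ and
$0$ for $i=3$, a contradiction.
\end{proof}

\begin{prop}\label{moments}
Let $\tau_1,\dots,\tau_n$ be non-solvable, no two being twists of each other, and
write $\alpha_i=\alpha_{\tau_i}$. For distinct indices $i,j,l$ we have
\begin{gather*}
M(\alpha_i)=M(\alpha_i\alpha_j)=M(\alpha_i\alpha_j\alpha_l)=1,\\
M(\alpha_i^2)=M(\alpha_i^2\alpha_j)=2,\qquad M(\alpha_i^3)=5 .
\end{gather*}
\end{prop}

\begin{proof}
Except for $M(\alpha_i\alpha_j\alpha_l)$, these follow from \eqref{sums},
\eqref{mean} and (C). By \eqref{mean} and Lemma \ref{distinct},
$$M\big(\alpha_i(\alpha_j-1)(\alpha_l-1)\big)
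=\langle\tau_i\boxtimes\Ad\tau_j,\;\tau_i\boxtimes\Ad\tau_l\rangle=0,$$
which gives the remaining one.
\end{proof}

We shall also need to restrict some of these means to a Frobenius class.

\begin{lemma}\label{frob}
Let $L/N$ be cyclic, $g\in\Gal(L/N)$, and let $D_g$ be the set of primes of $N$ with
Frobenius $g$. Let $\tau,\sigma$ be non-solvable, possibly equal, and let
$h=P(\alpha_\tau)\alpha_\sigma$ for a polynomial $P$ of degree at most $2$. Then
$M(h1_{D_g})=M(h)/[L:N]$.
\end{lemma}

\begin{proof}
By Fourier inversion on $\Gal(L/N)$, it is enough to show that $M(h\xi)=0$ for each
nontrivial character $\xi$ of this group. By \eqref{sums} and \eqref{mean}, this can
fail only if $\Ad\tau\otimes\xi\cong\Ad\sigma$. In that case $\tau_L\sim\sigma_L$, so
$\tau\sim\sigma$ by Lemma \ref{up}, and $\xi$ is a self-twist of $\Ad\tau$. By
\eqref{cg}, $\xi$ is then a summand of $A^4\tau$, which is impossible.
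\end{proof}

\section{Descent from the Galois closure}

Let $K$ and $K'$ be cubic \'etale algebras over $F$. Let $\pi$ and $\pi'$ be cuspidal
representations of $\GL_2(\A_K)$ and $\GL_2(\A_{K'})$. We call $\pi$ non-solvable if
its component on each field factor of $K$ is so. We say that $(K,\pi)$ and
$(K',\pi')$ are {\it equivalent} if some $F$-isomorphism $K\to K'$ carries $\pi$ to a
twist of $\pi'$. Put
$$D(\pi,\pi')=\{v:\ |a_\pi(v)|\neq|a_{\pi'}(v)|\}.$$

Let $N/F$ be a Galois extension with solvable group $G$ which splits $K$ and $K'$. The
smallest such $N$ has degree at most $36$. Put
$$X={\rm Hom}_F(K,N),\qquad X'={\rm Hom}_F(K',N).$$
Each $x\in X$ makes $N$ a solvable Galois extension of a factor of $K$, and we
let $\tau_x$ be the base change to $N$ of the corresponding component of $\pi$. In the
same way $\pi'$ gives representations $\sigma_y$ for $y\in X'$. The maps
$x\mapsto\tau_x$ and $y\mapsto\sigma_y$ commute with the action of $G$. If $v$ splits
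completely in $N$ and $w$ lies above $v$, then
\begin{equation}\label{split}
\As_v(\pi)=\bigotimes_{x\in X}c_w(\tau_x),\qquad
|a_\pi(v)|^2=\prod_{x\in X}\alpha_{\tau_x}(w),
\end{equation}
and similarly for $\pi'$.

We pass densities from an extension $L$ down to $F$ as follows. The primes of $L$ of
degree greater than one over $F$ have density zero. If a set of primes of degree one
has lower density $\delta$, then the primes of $F$ below them have lower density at
least $\delta/[L:F]$.

\begin{prop}\label{descent}
There is an absolute constant $\delta_1>0$ with the following property. Suppose that
$\pi$ and $\pi'$ are non-solvable, and that the twist classes of the $\tau_x$ are the
same as those of the $\sigma_y$, counted with multiplicity. Then either $(K,\pi)$
and $(K',\pi')$ are equivalent, or $D(\pi,\pi')$ has lower density at least $\delta_1$.
\end{prop}

\begin{proof}
By Lemma \ref{up} we may take $N$ minimal. Suppose first that there is a
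$G$-equivariant bijection $b:X\to X'$ with $\tau_x\sim\sigma_{b(x)}$ for all $x$. By
Galois theory $b$ comes from an isomorphism of $K$ with $K'$, and by Lemma \ref{up} this
isomorphism carries $\pi$ to a twist of $\pi'$.

Suppose that there is no such $b$. The elements whose twist class occurs only once are
matched in a unique way, and this matching is equivariant. So some class occurs
$m$ times, with $m=2$ or $3$. This class is $G$-invariant, and the subsets $Y\subset X$ and
$Y'\subset X'$ at which it occurs are not isomorphic as $G$-sets. A $G$-set with at most
three elements is determined by its permutation character. Hence some $g\in G$ has
$f$ fixed points on $Y$ and $f'\neq f$ fixed points on $Y'$.

By Lemma \ref{down}, the repeated class is that of $\tau_N$ for a non-solvable $\tau$ over
$F$. If $m=2$, the other class is also invariant, and is that of $\sigma_N$ for a
non-solvable $\sigma\not\sim\tau$. If $m=3$, we put $\sigma=\tau$. By (D) and Lemma
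\ref{up}, each component of $\pi$ and of $\pi'$ is a twist of the corresponding base
change of $\tau$ or of $\sigma$. Write $\alpha=\alpha_\tau(v)$. Then
$$\alpha_\tau(v,2)=(\alpha-2)^2,\qquad\alpha_\tau(v,3)=\alpha(\alpha-3)^2 .$$
Going through the possible cycle types of $g$ on $Y$, we find that
$$|a_\pi(v)|^2=\alpha_\sigma(v)\,(\alpha-m+f)^2$$
whenever the Frobenius of $v$ is conjugate to $g$. The same holds for $\pi'$ with $f'$.
Consequently such a prime lies in $D(\pi,\pi')$ exactly when the function
$$h=\alpha_\sigma\,(2\alpha_\tau-c)^2,\qquad c=2m-f-f',$$
is nonzero at it.

Let $L$ be the fixed field of $g$, and form $h$ on the primes of $L$, using $\tau_L$ and
$\sigma_L$. If $m=2$ then $c=2$, and Proposition \ref{moments} gives $M(h)=4$. If $m=3$
it gives $M(h)=20-8c+c^2\geq4$. By Lemma \ref{frob}, applied to $N/L$, we have
$M(h1_{D_g})\geq4/36$. By Lemma \ref{holder}, the primes in $D_g$ with $h\neq0$ have
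lower density at least an absolute constant. Those of degree one over $F$ lie above
$D(\pi,\pi')$, and $[L:F]\leq36$.
\end{proof}

\section{Determination by the coefficients}

We need one elementary inequality. For $x=(x_1,\dots,x_6)$ with all $x_i\geq0$, put
$$P_1=\sum_ix_i^3,\qquad P_2=\sum_{i\neq j}x_i^2x_j,\qquad
P_3=\sum_{i<j<l}x_ix_jx_l .$$
These sums have $6$, $30$ and $20$ terms. Put also $R=\sqrt{x_1\cdots x_6}$.

\begin{lemma}\label{ineq}
There is a constant $C>0$ such that for all such $x$,
$$11P_1-10P_2+12P_3+C(P_3-20R)\geq0 .$$
\end{lemma}

\begin{proof}
For a set $I$ of three indices, let $x_I=\prod_{i\in I}x_i$, and let $I'$ be the
complement of $I$. Since $x_Ix_{I'}=R^2$,
$$P_3-20R=\frac12\sum_I\big(\sqrt{x_I}-\sqrt{x_{I'}}\big)^2\geq0,$$
with equality only if $x_I=R$ for all $I$. In that case either all the $x_i$ are
equal, or at most two of them are nonzero.

Let $\Psi=11P_1-10P_2+12P_3$. We have
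\begin{align*}
\Psi(t,t,t,t,t,t)&=6t^3,\\
\Psi(t,u,0,0,0,0)&=t^3+u^3+10(t+u)(t-u)^2 .
\end{align*}
So on the simplex $\sum x_i=1$, the function $\Psi$ is positive wherever $P_3-20R$
vanishes. Hence $P_3-20R$ has a positive lower bound on the compact subset of the
simplex where $\Psi\leq0$. The inequality follows on the simplex for large $C$, and then
everywhere by homogeneity.
\end{proof}

\begin{prop}\label{six}
Let $\tau_1,\dots,\tau_6$ be non-solvable cuspidal representations of $\GL_2$ over a
number field, no two being twists of each other, and write
$\alpha_i=\alpha_{\tau_i}$. Then
$$\liminf_{s\to1^+}M_s\Big(\big(\sqrt{\alpha_1\alpha_2\alpha_3}
-\sqrt{\alpha_4\alpha_5\alpha_6}\big)^2\Big)\geq\frac3C .$$
\end{prop}

\begin{proof}
Take $x_i=\alpha_i(v)$ in Lemma \ref{ineq}. By Proposition \ref{moments}, the means of
$P_1,P_2,P_3$ are $30,60,20$. Thus $M(\Psi)=330-600+240=-30$, and the lemma gives
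$$\limsup_{s\to1^+}M_s(R)\leq1-\frac3{2C}.$$
The function in the statement is
$\alpha_1\alpha_2\alpha_3+\alpha_4\alpha_5\alpha_6-2R$, and its first two terms have
mean $1$.
\end{proof}

We can now prove that the coefficients determine the field and the form.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $K$ and $K'$ be
cubic field extensions of a number field $F$. Let $\pi$ and $\pi'$ be cuspidal
representations of $\GL_2(\A_K)$ and $\GL_2(\A_{K'})$, with $\pi$ non-solvable.
Suppose that
$$|a_\pi(v)|=|a_{\pi'}(v)|$$
for all primes $v$ of $F$ outside a set of lower density less than $\delta$. Then there is
an $F$-isomorphism $K\to K'$ which carries $\pi$ to a twist of $\pi'$.
\end{theorem}

\begin{proof}
Assume that the two pairs are not equivalent. We shall bound the lower density of
$D(\pi,\pi')$ from below by an absolute constant. We use the notation of Section 4, and put
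$$u=\prod_{x\in X}\alpha_{\tau_x},\qquad u'=\prod_{y\in X'}\alpha_{\sigma_y}.$$
The field $N$ will have absolutely bounded degree over $F$. By \eqref{split}, it is then
enough to bound from below the lower density of the primes of $N$ at which $u\neq u'$.

Because $K$ is a field, $G$ is transitive on $X$. The twist classes of the $\tau_x$
therefore form a single $G$-orbit $\mathcal O$, of size $3$ or $1$. By Lemma \ref{up} and
Proposition \ref{moments}, $M(u)=1$ in the first case and $M(u)=5$ in the second.

Suppose that $\pi'$ is solvable. By (B), we can choose $N$, of degree at most
$36\cdot24^3$, so that each $\sigma_y$ is a sum of two characters. Then
$\alpha_{\sigma_y}=2+\lambda_y+\lambda_y^{-1}$ for a Hecke character $\lambda_y$. Each Hecke
character has mean $0$ or $1$, so $M(u')\geq8$. Thus $M(u'-u)\geq3$, and we apply
Lemma \ref{holder}.

Suppose now that $\pi'$ is non-solvable, and take $N$ minimal. The classes of the
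$\sigma_y$ form a $G$-orbit $\mathcal O'$. If $\mathcal O=\mathcal O'$, each class occurs
equally often on the two sides, and Proposition \ref{descent} gives the required bound.
Otherwise the two orbits are disjoint, and there are three cases.
\begin{enumerate}
\item If their sizes differ, then $|M(u-u')|=4$.
\item If both have size $1$, then $u=\alpha_\tau^3$ and $u'=\alpha_\sigma^3$ with
$\tau\not\sim\sigma$. The function $(\alpha_\tau-\alpha_\sigma)^2$ has mean $2$.
\item If both have size $3$, then
$\liminf M_s\big((\sqrt u-\sqrt{u'})^2\big)\geq3/C$ by Proposition \ref{six}.
\end{enumerate}
In each case the function considered vanishes wherever $u=u'$, and Lemma \ref{holder}
finishes the proof.
\end{proof}

\begin{remark}
Conversely, equivalent pairs have $|a_\pi(v)|=|a_{\pi'}(v)|$ for almost all $v$.
So in the setting of the theorem, $D(\pi,\pi')$ is either finite or of lower density at
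least $\delta$.
\end{remark}

\section{Determination by the Euler factors I}

When $K$ is not a field, the two sides may share some twist classes without sharing all of
them, and the argument above does not apply. We use instead the traces of powers of
$\As_v(\pi)$.

\begin{lemma}\label{local}
Let $t_1,t_2,t_3,t_1',t_2',t_3'\in{\rm SL}_2(\C)$. Suppose that $t=t_1\otimes t_2\otimes t_3$
has the same eigenvalues as $\epsilon\,t_1'\otimes t_2'\otimes t_3'$, where
$\epsilon=\pm1$. Put $\alpha_i=(\tr t_i)^2$ and $\beta_i=(\tr t_i')^2$. Then
$$\sum_i(\alpha_i-2)^2=\sum_i(\beta_i-2)^2 .$$
\end{lemma}

\begin{proof}
We have
\begin{align*}
(\tr t)^2&=\prod_i\alpha_i, & \tr t^2&=\prod_i(\alpha_i-2),\\
\tr t^3&=\tr t\cdot\prod_i(\alpha_i-3), & \tr t^4&=\prod_i\big((\alpha_i-2)^2-2\big).
\end{align*}
The same formulas hold with $\beta_i$ in place of $\alpha_i$, whatever the sign
$\epsilon$. If $\tr t\neq0$, the monic cubics $\prod(T-\alpha_i)$ and $\prod(T-\beta_i)$
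agree at $T=0,2,3$, so they are equal.

If $\tr t=0$, we may assume that $\alpha_1=\beta_1=0$. Put $a=\alpha_2-2$, $b=\alpha_3-2$,
$a'=\beta_2-2$ and $b'=\beta_3-2$. The formulas for $\tr t^2$ and $\tr t^4$ give
$$ab=a'b',\qquad(a^2-2)(b^2-2)=(a'^2-2)(b'^2-2).$$
Hence $a^2+b^2=a'^2+b'^2$.
\end{proof}

This identity is additive, and so it separates the individual forms.

\begin{lemma}\label{separate}
Let $\tau_1,\dots,\tau_r$ be non-solvable, and let each of $\sigma_1,\dots,\sigma_r$ be
non-solvable or a sum of two characters, all over the same number field. Suppose that
$$\sum_i(\alpha_{\tau_i}-2)^2=\sum_i(\alpha_{\sigma_i}-2)^2$$
on a set of primes of density one. Then, after renumbering, $\sigma_i\sim\tau_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\rho$ be non-solvable. For non-solvable $\sigma$, Proposition \ref{moments} gives
$$M\big((\alpha_\sigma-2)^2(\alpha_\rho-1)\big)=
\begin{cases}5-10+8-4=-1&\text{if }\sigma\sim\rho,\\ 0&\text{otherwise.}\end{cases}$$
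If $\sigma$ is a sum of two characters, this mean is $0$ by \eqref{mean}, because
$(\alpha_\sigma-2)^2$ is a sum of characters and $\Ad\rho$ is cuspidal. Multiply the given
identity by $\alpha_\rho-1$ and take means; the exceptional primes do not contribute, by
Lemma \ref{holder}. We find that the class of $\rho$ occurs as often among the $\sigma_i$ as
among the $\tau_i$. Now let $\rho$ run through the $\tau_i$.
\end{proof}

\begin{theorem}\label{euler}
Let $K$ and $K'$ be cubic \'etale algebras over a number field $F$. Let $\pi$ and $\pi'$ be
cuspidal representations of $\GL_2(\A_K)$ and $\GL_2(\A_{K'})$, with $\pi$ non-solvable.
Suppose that their Asai $L$-functions have the same Euler factors at a set of primes of
density one. Then there is an $F$-isomorphism $K\to K'$ which carries $\pi$ to a twist of
$\pi'$.
\end{theorem}

\begin{proof}
Choose $N$ in Section 4 so that each $\sigma_y$ is non-solvable or a sum of two characters.
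By \eqref{split}, the matrices $\bigotimes_xc_w(\tau_x)$ and $\bigotimes_yc_w(\sigma_y)$
have the same eigenvalues for a set of primes $w$ of density one. Taking determinants, we see
that the Hecke character
$$\theta=\prod_x\omega_{\tau_x}\prod_y\omega_{\sigma_y}^{-1}$$
satisfies $\theta^4=1$. After enlarging $N$, keeping it Galois and solvable over $F$, we may
assume that $\theta=1$.

Divide each Satake parameter by a square root of its determinant. The products of these square
roots on the two sides agree up to sign, so Lemma \ref{local} applies. By Lemma
\ref{separate}, the twist classes of the $\sigma_y$ are those of the $\tau_x$, with
multiplicity. In particular $\pi'$ is non-solvable. Since $D(\pi,\pi')$ has density zero,
Proposition \ref{descent} gives the theorem.
\end{proof}

\begin{cor}
Let $\pi_i$ and $\pi_i'$, for $i=1,2,3$, be cuspidal representations of $\GL_2(\A_F)$, with
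the $\pi_i$ non-solvable. The following are equivalent.
\begin{enumerate}
\item $L(s,\pi_1\times\pi_2\times\pi_3)$ and $L(s,\pi_1'\times\pi_2'\times\pi_3')$ have the
same Euler factors at almost all primes.
\item After renumbering, $\pi_i'\cong\pi_i\otimes\chi_i$ with $\chi_1\chi_2\chi_3=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (1). Assume (1). By the theorem, $\pi_i'\cong\pi_i\otimes\chi_i$ after
renumbering. Put $\chi=\chi_1\chi_2\chi_3$ and $u=\prod_i\alpha_{\pi_i}$. Determinants show that
$\chi^8=1$, and traces show that $\chi(v)=1$ for almost all $v$ with $u(v)\neq0$. Let $L$ be the
cyclic extension cut out by $\chi$. Then $u$ is supported on the primes which split in $L$. By
Lemma \ref{holder}, the mean of $\prod_i\alpha_{\pi_{i,L}}$ over $L$ is therefore
$[L:F]\,M(u)$. By Lemma \ref{up} and Proposition \ref{moments}, that mean is equal to $M(u)$,
which is $1$, $2$ or $5$. Hence $L=F$.
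\end{proof}

\section{Determination by the Euler factors II}

Lemma \ref{separate} holds for any number of forms, but Lemma \ref{local} does not. The
obstruction comes from roots of unity, and for certain forms it can be removed.

We say that a cuspidal representation $\pi$ of $\GL_2(\A_F)$ satisfies condition $(*)$ if
$\omega_\pi$ has finite order and the numbers $q_v^{1/2}\tr c_v(\pi)$, for almost all $v$, lie
in one number field. By \cite[Th\'eor\`eme 3.13]{Cl}, this holds for the forms of weight two,
that is, those which are cohomological with trivial coefficients. Here $F$ may have any signature.

\begin{lemma}\label{torsion}
Suppose that $\pi$ satisfies $(*)$, and let $x_v$ be the ratio of the eigenvalues of
$c_v(\pi)$. For a set of $v$ of density one, $x_v$ is either $-1$ or of infinite order.
\end{lemma}

\begin{proof}
Let $E$ be a number field containing the numbers in $(*)$ and the square roots of the values
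of $\omega_\pi$. Then
$$\alpha_\pi(v)=x_v+2+x_v^{-1}=e_v^2/q_v\qquad\text{with }e_v\in E .$$
Suppose that $x_v$ is a root of unity other than $-1$. It has degree at most $2$ over $E$, so
it belongs to a fixed finite set. As $\alpha_\pi(v)\neq0$, we have
$q_v^{1/2}\in E(\alpha_\pi(v)^{1/2})$, which is one of finitely many number fields. These
contain $\sqrt p$ for only finitely many primes $p$. Since $q_v$ is prime for a set of $v$ of
density one, the lemma follows.
\end{proof}

\begin{theorem}\label{many}
Let $F$ be a number field and $r\geq1$. Let $\pi_1,\dots,\pi_r$ and $\pi_1',\dots,\pi_r'$ be
non-dihedral cuspidal representations of $\GL_2(\A_F)$ which satisfy $(*)$. Suppose that
$L(s,\pi_1\times\cdots\times\pi_r)$ and $L(s,\pi_1'\times\cdots\times\pi_r')$ have the same
Euler factors at a set of primes of density one. Then, after renumbering, $\pi_i'\sim\pi_i$
for all $i$.
\end{theorem}

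\begin{proof}
A tetrahedral or octahedral representation has $x_v=1$ on a set of positive density. By Lemma
\ref{torsion}, all our representations are therefore non-solvable.

Fix $v$ at which the Euler factors agree and the conclusion of Lemma \ref{torsion} holds for all
$2r$ representations. Let $x_i$ and $y_i$ be the eigenvalue ratios for $\pi_i$ and $\pi_i'$.
Squaring the eigenvalues of the two tensor products, we obtain an identity
$$[a]\prod_i(1+[x_i^2])=[b]\prod_i(1+[y_i^2])$$
in the group ring $\Z[\Gamma]$ of a finitely generated subgroup $\Gamma\subset\C^*$. Each
$x_i^2$ and $y_i^2$ is either $1$ or of infinite order.

Grade $\Z[\Gamma]$ by a homomorphism $\Gamma\to{\mathbb R}$ whose kernel is the torsion
subgroup. Replacing some ratios by their inverses, and changing $a$ and $b$ accordingly, we may
assume that the $x_i^2$ and $y_i^2$ different from $1$ have positive degree. Comparing the terms of
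lowest degree shows that $a=b$, and that $1$ occurs equally often among the $x_i^2$ and the $y_i^2$. We
cancel these factors. If any factors remain, the terms of lowest positive degree show that
$x_i^2=y_j^2$ for some remaining $i$ and $j$. The element $1+[x_i^2]$ is not a zero divisor, since its
term of lowest degree is $1$. So we may cancel it and continue.

Thus the $x_i^2$ are a permutation of the $y_i^2$. Since
$(\alpha_{\pi_i}(v)-2)^2=x_i^2+2+x_i^{-2}$, Lemma \ref{separate} applies.
\end{proof}

\section{Tetrahedral and octahedral examples}

We now show that the conclusions of Theorems \ref{main} and \ref{euler} can fail for solvable
$\pi$. Like the examples of Blasius \cite{Bl} for ${\rm SL}_n$, ours come from a finite
Heisenberg group.

\begin{prop}
Let $F$ be a number field. There are non-isomorphic cubic extensions $K$ and $K'$ of $F$, and
tetrahedral cuspidal representations $\pi$ and $\pi'$ of $\GL_2(\A_K)$ and $\GL_2(\A_{K'})$, whose
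Asai $L$-functions have the same Euler factors at almost all primes. The same is true with
octahedral representations.
\end{prop}

\begin{proof}
Write $\F_4=\{0,1,\zeta,\zeta^2\}$ and $\bar x=x^2$. Let $Q_0\in M_2(\C)$ be the identity, and
let $Q_x$, for $x\in\F_4^*$, be the three Pauli matrices. Their images form a Klein four-group in
${\rm PGL}_2(\C)$. Its normalizer is the group $S_4$ of semilinear affine transformations of $\F_4$,
which permutes the lines $\C Q_x$ through the linear part of the transformation.

Let $\mathcal A=M_2(\C)^{\otimes3}$. For $x\in\F_4^3$, put
$Q_x=Q_{x_1}\otimes Q_{x_2}\otimes Q_{x_3}$. Then
$$Q_xQ_y=(-1)^{{\rm Tr}(x,y)}Q_yQ_x,\qquad (x,y)=\sum_ix_i\bar y_i,$$
where ${\rm Tr}$ is the trace to $\F_2$. For a non-isotropic line $l\subset\F_4^3$, the $Q_x$ with
$x\in l$ span a subalgebra $\mathcal A_l\cong M_2(\C)$, and orthogonal lines give commuting
subalgebras. Each orthonormal basis of $\F_4^3$ thus expresses $\mathcal A$ as a tensor product of
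three copies of $M_2(\C)$. We use the standard basis, and the basis $(1,\zeta^j,\zeta^{2j})$ for
$j=0,1,2$.

Let $U$ be the cyclic shift of coordinates, and let $V={\rm diag}(1,\zeta,\zeta^2)$. The group they
generate contains the scalar $\zeta$. The solvable group
$\Gamma=\F_4^3\rtimes\langle U,V\rangle$ is contained in $S_4\wr\Z/3$, and so acts on
$\mathcal A$. The element $U$ permutes the three lines of the first basis cyclically and fixes those
of the second, while $V$ does the opposite. So the two triples of lines are transitive
$\Gamma$-sets, and they are not isomorphic. The stabilizer of any of these lines $l$ acts on
$\mathcal A_l$ through $A_4$.

By Shafarevich's theorem, $\Gamma$ is a Galois group over $F$. Let $K$ and $K'$ be the fixed fields of
the stabilizers of $l=\F_4(1,0,0)$ and $l'=\F_4(1,1,1)$; they are non-isomorphic cubic fields. By
Tate's theorem, the actions on $\mathcal A_l$ and $\mathcal A_{l'}$ lift to two-dimensional Artin
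representations $\rho$ over $K$ and $\rho'$ over $K'$. These correspond to cuspidal representations
$\pi$ and $\pi'$, by the theorem of Langlands and Tunnell \cite{Tu}.

The tensor inductions $\As\rho$ and $\As\rho'$ to $F$ both have $\mathcal A$, with its Galois
action, as their algebra of linear endomorphisms. Hence $\As\rho'\cong\As\rho\otimes\theta$ for a
character $\theta$ of $\A_F^*/F^*$. Twisting $\pi$ by an extension of $\theta$ to $\A_K^*/K^*$ makes
the Euler factors equal.

For the octahedral case, adjoin to $\Gamma$ the map $x\mapsto\bar x$. It preserves both triples of
lines, and fixes $l$ and $l'$. The stabilizers now act on $\mathcal A_l$ and $\mathcal A_{l'}$
through $S_4$, and the rest of the argument is unchanged.
\end{proof}

\begin{remark}
Over $KK'$, the tetrahedral example gives six forms with
$\alpha_1\alpha_2\alpha_3=\alpha_4\alpha_5\alpha_6$. The Galois group is then
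$\F_4^3\rtimes\langle\zeta\rangle$. The function attached to a line $l$ is $4$ on $l^\perp$, is $0$ on
the rest of $\F_4^3$, and is $1$ outside $\F_4^3$. Any three of the six lines are independent, so all
the means in Proposition \ref{moments} keep their values, except that $M(\alpha_i^3)=6$. Thus
Proposition \ref{six} depends on the exact value $5$ of this mean, that is, on the cuspidality of the
symmetric cube.
\end{remark}

\end{document}
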